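\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\Si}{\mathscr S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\GT}{\mathrm{G/TOP}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Sierpinski boundaries and classical surgery]{Realizing hyperbolic groups with Sierpinski boundary by classical surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont and Tshishiku proved that, for $n\ge7$, a torsion-free hyperbolic group with boundary the Sierpinski space $\Si^{n-2}$ is the fundamental group of a compact aspherical $n$-manifold with boundary. We deduce this directly from the Farrell--Jones isomorphisms and ordinary manifold surgery. The proof uses no homology manifolds, no total surgery obstruction, and no prior result on groups with sphere boundary. It also covers $n=6$.
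\end{abstract}

\maketitle

\section{Introduction}

The boundary at infinity of a hyperbolic group can force the group to come from a manifold. In low dimensions this is the subject of Cannon's conjecture on the $2$-sphere and of its analogue for the Sierpinski carpet, due to Kapovich and Kleiner \cite{kk}. In high dimensions, Bartels, L\"uck and Weinberger \cite{blw} settled the case of a sphere. Building on both papers, Lafont and Tshishiku \cite[Theorem 1]{lt} proved the following for $n\ge7$.

\begin{thm}\label{thm:main}
Let $n\ge6$, and let $G$ be a torsion-free hyperbolic group with $\pa_\infty G\cong\Si^{n-2}$. Then $G$ is the fundamental group of a compact aspherical topological $n$-manifold $W$ with $\pa W\ne\emptyset$.
\end{thm}

The argument of \cite{lt} is brief, but each of its three stages calls on a substantial theory. Poincar\'e duality is taken from \cite{kk}, where it is proved by doubling the group, applying a combination theorem, and identifying the boundary of the double. The manifold $\pa W$ is taken from \cite{blw}. There one constructs an ANR homology manifold by the controlled surgery of Bryant--Ferry--Mio--Weinberger \cite{bfmw}, and recognizes it as a manifold by Quinn's resolution theorem and Edwards' approximation theorem. Finally $\pa W$ is filled in using Ranicki's total surgery obstruction. Davis and Hillman \cite{dh} have since given a general form of the last stage, which again assumes that the boundary is already a manifold.

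We use none of these results, and instead obtain $W$ and $\pa W$ together from a single normal map. The action of $G$ on its boundary extends to an $n$-ball. This gives an $\R^n$-bundle over $BG$, and transversality then yields both Poincar\'e duality and a degree one normal map. By the Farrell--Jones isomorphisms, the surgery obstruction can be cancelled except for one integer $k$. After crossing with $\mathbb{CP}^4$ that integer can be cancelled as well, and computing a signature in the resulting manifold gives $1+8k=1$.

From the earlier proof we retain the Farrell--Jones isomorphisms, the Bestvina--Mess compactification, and surgery on topological manifolds. The only additional theorem is the signature formula for flat bundles.

Several ideas are borrowed. Lemma \ref{lem:periph} is due to Kapovich--Kleiner in the case of carpets. Using the action at infinity as a tangent bundle goes back to Farrell--Hsiang \cite{fh}. The number $1+8k$ plays the role of Quinn's resolution index, and the principle that a sphere at infinity forces this index to be $1$ comes from \cite{blw}; see also \cite{flw}. Crossing with a projective space is the usual way to make periodicity geometric \cite[\S9]{wall}. Lemma \ref{lem:novikov} is a known form of Novikov's theorem on rational Pontryagin classes, and we prove it by Gromov's method \cite{gromov}; compare \cite{ranicki-nov}.

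\vskip 10pt

\noindent{\it Structure of paper.} Section \ref{sec:sierpinski} compares the compactified universal cover of $BG$ with a ball. Section \ref{sec:main} proves Theorem \ref{thm:main}, apart from the signature computation, which occupies Section \ref{sec:novikov}. Section \ref{sec:sphere} comments on the closed case.

\section{Sierpinski space and the compactified universal cover}\label{sec:sierpinski}

Write $\D$ for the closed unit ball of $\R^n$, where $n\ge6$. A sequence of sets is \emph{null} if its diameters tend to $0$.

\begin{defn}
Let $D_1,D_2,\ldots\subset\pa\D$ be a null sequence of open balls with disjoint closures and dense union. The \emph{Sierpinski space} is $\Si=\Si^{n-2}=\pa\D\setminus\bigcup D_i$, and the $S_i=\pa D_i$ are its \emph{peripheral spheres}.
\end{defn}

By Cannon's uniqueness theorem \cite{cannon} we may take the balls to be round. Let $G$ be as in Theorem \ref{thm:main}, and identify $\pa_\infty G$ with $\Si$.

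\begin{lem}\label{lem:periph}
The action of $G$ on $\Si$ permutes the $S_i$ and extends to an action on $\D$ fixing the origin. The $S_i$ fall into finitely many orbits, and the stabilizer $H_i$ of $S_i$ is quasiconvex with $\pa_\infty H_i=S_i$.
\end{lem}

\begin{proof}
An embedded $(n-2)$-sphere in $\Si$ is the frontier of each of its two complementary regions in $\pa\D$. If one region misses $\Si$, it is some $D_i$. Hence non-peripheral spheres separate $\Si$. The sphere $S_i$ does not: a separation of $\Si\setminus S_i$ would extend to one of $\pa\D\setminus\ov D_i$, by adding each other $D_j$ to the side containing $S_j$. So $G$ permutes the $S_i$. Extend the action by coning, first over the null sequence $D_i$ and then over $\D$.

Let $\Lambda_i$ be the set of vertices of a Cayley graph that lie on geodesics with both ends in $S_i$. It is quasiconvex, with limit set $S_i$. The two ends of a geodesic through $1$ are a definite distance apart, so only finitely many $\Lambda_i$ contain $1$. Thus $G$ has finitely many orbits on $\{(g,i):g\in\Lambda_i\}$. It follows that there are finitely many orbits of spheres, and that $H_i$ acts cocompactly on $\Lambda_i$.
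\end{proof}

If a hyperbolic group $\Gamma$ acts properly and cocompactly on a locally compact space, then $\pa_\infty\Gamma$ compactifies that space. Equivariant maps and homotopies extend by the identity of $\pa_\infty\Gamma$.

\begin{thm}[Bestvina--Mess {\cite{bm}, \cite[Lemma 1.4]{bestvina}}]
Let $K$ be a finite aspherical complex with hyperbolic fundamental group $\Gamma$. Then $\ov K=\wt K\cup\pa_\infty\Gamma$ is a compact metrizable absolute retract, and there is a homotopy $c_t:\ov K\to\ov K$ with $c_0=\mathrm{id}$ and $c_t(\ov K)\subset\wt K$ for $t>0$.
\end{thm}

We use this through the following consequence, which also holds for a closed ball and its interior.
\begin{itemize}
\item[$(*)$] If $Z\subset Z'$ are compact metric spaces, every map $Z\to\ov K$ extends to a map $Z'\to\ov K$ that sends $Z'\setminus Z$ into $\wt K$.
\end{itemize}
Indeed, take any extension $u$ and replace $u(z)$ by $c_t(u(z))$, where $t=\min\{1,d(z,Z)\}$.

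Rips complexes give finite models for $BG$ and the $BH_i$. Let $Y=\coprod BH_i$, with one $i$ from each orbit, and let $X$ be a simplicial mapping cylinder of $Y\to BG$. The preimage $\wt Y\subset\wt X$ of $Y$ has one component $\wt Y_i$ for each peripheral sphere. By quasiconvexity, the closure of $\wt Y_i$ in $\ov X=\wt X\cup\Si$ is its own compactification $\ov Y_i=\wt Y_i\cup S_i$. The $\wt Y_i$ are uniformly quasiconvex and only finitely many meet a given compact subset of $\wt X$, so the sequence $\ov Y_i$ is null.

Let $\cE$ be the space of maps $e:\D\to\ov X$ such that
\[e|_\Si=\mathrm{id},\qquad e(D_i)\subset\wt Y_i\ \text{ for all }i,\qquad e(\inte\D)\subset\wt X.\]
The group $G$ acts on $\cE$ by conjugation.

\begin{lem}\label{lem:ball}
The space $\cE$ is nonempty and weakly contractible. Each $e\in\cE$ induces isomorphisms
\[H^*_c(\wt Y_i)\cong H^*_c(D_i),\qquad H^*_c(\wt X,\wt Y)\cong H^*_c(\D\setminus\Si,\pa\D\setminus\Si)=H^*(\D,\pa\D).\]
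\end{lem}

\begin{proof}
Let $Z\subset Z'$ be compact metric spaces, with $Z$ possibly empty. We extend a given family $Z\times\D\to\ov X$ of maps in $\cE$ to one indexed by $Z'$. On $Z'\times\Si$ use the projection. Extend to $Z'\times\ov D_i\to\ov Y_i$ by $(*)$. The result is continuous on $Z'\times\pa\D$, because the $\ov D_i$ and the $\ov Y_i$ are null. Now apply $(*)$ to extend over $Z'\times\D$.

The maps $e:(\ov D_i,S_i)\to(\ov Y_i,S_i)$ and $e:(\D,\Si)\to(\ov X,\Si)$ are isomorphisms on \v Cech cohomology, as the four ambient spaces are contractible. That is, $H^*_c(\wt Y_i)\cong H^*_c(D_i)$ and $H^*_c(\wt X)\cong H^*_c(\D\setminus\Si)$. The five lemma gives the relative statement.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that $(X,Y)$ is homotopy equivalent to a compact $n$-manifold with boundary. Manifolds and their bundles are topological, and tangent bundles are taken stably. Transversality is that of \cite[Essay III]{ks}; it is never needed in dimension $4$.

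\vskip 10pt

\noindent{\bf Step 1 (A normal map).} Embed $X$ as a polyhedron in $\R^q$, with $q>n$. Choose compact regular neighborhoods $N$ of $X$ and $N_0\subset\inte N$ of $Y$, and put $N'=N\setminus\inte N_0$. Let $\pi:\wt N\to N\subset\R^q$ be the universal covering; tildes will denote preimages. Let $\tau$ be the $\R^n$-bundle
\[\wt N\times_G\inte\D\longrightarrow N,\]
and let $T$ be its total space over $N'$. Then $T$ is a $(q+n)$-manifold whose stable tangent bundle is pulled back from $\tau$.

As $G$ acts freely on $\wt N$, Lemma \ref{lem:ball} lets us build an equivariant map $\wt N\to\cE$, $x\mapsto e_x$, one orbit of simplices at a time. Consider
\[C=\{[x,v]\in T:e_x(v)=x\}.\]
This set is compact: the equation defines a closed subset of the closed ball bundle over $N'$, and it has no solution there with $v\in\pa\D$, since $e_x(\pa\D)\subset\wt Y\cup\Si$. Also $C$ lies over $X$, hence away from $\pa N$. In a neighborhood of $C$, it is the zero set of
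\[\Phi[x,v]=\pi(e_x(v))-\pi(x)\in\R^q.\]
Make $\Phi$ transverse to $0$ on that neighborhood by a compactly supported perturbation. The zero set becomes a compact $n$-manifold $M$ with trivial normal bundle in $T$. Projection gives
\[f:(M,\pa M)\to(N,N_0)\simeq(X,Y),\qquad TM\cong f^*\tau.\]

We compute the degree. By Lemma \ref{lem:ball}, $H^n_c(\wt N,\wt N_0)$ is infinite cyclic. A generator $\alpha$ is Poincar\'e--Lefschetz dual to a compact relative $(q-n)$-cycle $z$ of $(\wt N',\pa\wt N)$. Up to sign, the value of $\alpha$ on the induced cover $\wt M\subset\wt N'\times\D$ is the intersection number of $\wt M$ with $z\times\D$. This is the algebraic number of solutions of $e_x(v)=x$ on $z\times\D$. Now $\pa z$ misses $\wt X$ and $z$ misses $\wt Y$, so no family $\wt N\to\cE$, equivariant or not, has solutions on $\pa(z\times\D)$. By contracting $\wt N$ we may therefore replace our family by a constant one $e$ without changing the count. The count is then the intersection number of $e$ with $z$, so Lemma \ref{lem:ball} gives
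\[\langle\alpha,f_*[\wt M]\rangle=\pm\langle e^*\alpha,[\D]\rangle=\pm1.\]

Put $w=w_1(\tau)$ and $[X]=f_*[M]\in H_n(X,Y;\Z^w)$. Cap product with $[X]$ is an isomorphism $H^j_c(\wt X,\wt Y)\to H_{n-j}(\wt X)$: we have just checked $j=n$, and otherwise both groups vanish. By Lemma \ref{lem:ball}, $H^*_c(\wt Y_i)$ is concentrated in degree $n-1$, and the coboundary carries it isomorphically to $H^n_c(\wt X,\wt Y)$. Hence $\pa[X]$ likewise gives duality on each component of $Y$. So $(X,Y)$ is a finite Poincar\'e pair and $f$ is a normal map of degree one.

\vskip 10pt

\noindent{\bf Step 2 (Reduction to one integer).} We recall what is needed from surgery. Let $L_n(X,Y)$ be Wall's relative group for the fundamental groupoids of $Y\subset X$. Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$, and
\[A:H_n(X,Y;\LL)\to L_n(X,Y)\]
the assembly map. Homology and $L$-groups are twisted by $w$ \cite[Appendix A]{ranicki}. The zeroth space of $\LL$ is $\Z\times\GT$, so
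\[H^0(X;\LL)=\Z\oplus[X,\GT].\]
A compact manifold $M$ has a fundamental class $[M]_\LL$ in symmetric $L$-homology, which lifts $[M]$ \cite[\S16]{ranicki}. For a normal map $f$ as above, define a homomorphism
\[\theta_f:H^0(X;\LL)\to L_n(X,Y),\qquad\theta_f(a)=A\big(a\cap f_*[M]_\LL\big).\]

\begin{thm}[Wall, Quinn, Ranicki]\label{thm:surgery}
Let $f:(M,\pa M)\to(X,Y)$ be any degree one normal map to a finite Poincar\'e pair of dimension $n\ge6$, with $TM\cong f^*\tau$.
\begin{enumerate}[\rm(a)]
\item If the surgery obstruction $\sigma(f)\in L_n(X,Y)$ vanishes, then $f$ is normally bordant to a homotopy equivalence of pairs. The boundary is allowed to change.
\item For $a\in[X,\GT]$, let $f_a$ be the composite of $f$ with the normal map to $(M,\pa M)$ classified by $f^*a$. Its target bundle is $\tau\oplus\xi_a$, where $\xi_a$ is pulled back by $a$ from a fixed bundle over $\GT$, and
\[\sigma(f_a)=\sigma(f)+\theta_f(a).\]
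\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 3.2]{wall}, valid topologically by \cite{ks}. For $f=\mathrm{id}$, part (b) is the identification of the surgery obstruction with assembly \cite[\S18]{ranicki}. The general case follows from the composition formula $\sigma(fg)=\sigma(f)+f_*\sigma(g)$ \cite[\S4]{ats} and the naturality of $A$.

\begin{thm}[Bartels--L\"uck \cite{bl}, Bartels--L\"uck--Reich \cite{blr}]\label{thm:fj}
For a torsion-free hyperbolic group $\Gamma$ with any orientation character $w$, the groups $L_*(\Z\Gamma,w)$ are independent of decoration, and assembly $H_*(B\Gamma;\LL)\to L_*(\Z\Gamma,w)$ is an isomorphism.
\end{thm}

Apply Theorem \ref{thm:fj} to $G$ and the $H_i$. By the five lemma, $A$ is an isomorphism for our pair $(X,Y)$. Cap product with $f_*[M]_\LL$ is also an isomorphism, since on Atiyah--Hirzebruch spectral sequences it induces Poincar\'e duality. Thus $\theta_f$ is onto, and there are $k\in\Z$ and $a\in[X,\GT]$ with
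\begin{equation}\label{eq:k}
\sigma(f)+\theta_f(a)+k\,\theta_f(1)=0.
\end{equation}
If $k=0$, then $\sigma(f_a)=0$, and Theorem \ref{thm:surgery}(a) provides the required manifold.

\vskip 10pt

\noindent{\bf Step 3 (The integer vanishes).} Let $F=\mathbb{CP}^4$. Let $\iota\in[F,\GT]$ be the collapse $F\to S^8$ followed by the generator of $\pi_8(\GT)=L_8(\Z)$ given by the $E_8$ form. The normal map to $F$ classified by $k\iota$ has obstruction $k$, so its source has signature $1+8k$. In terms of the Hirzebruch class $\cL$, this says
\begin{equation}\label{eq:sig}
\langle\cL(TF\oplus\xi_{k\iota}),[F]\rangle=1+8k.
\end{equation}

Pull $a$ and $\iota$ back to $X\times F$, and form the sum $b=a+k\iota$ in $H^0(X\times F;\LL)$. It lies in $[X\times F,\GT]$. Identify $L_{n+8}(X\times F,Y\times F)$ with $L_n(X,Y)$ by periodicity. Since $F$ has signature $1$ and $\iota$ has obstruction $1$, the product formulas \cite[\S8]{ats}, \cite[Appendix B]{ranicki} give
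\[\sigma(f\times1_F)=\sigma(f),\qquad\theta_{f\times1_F}(a)=\theta_f(a),\qquad\theta_{f\times1_F}(\iota)=\theta_f(1).\]
By \eqref{eq:k}, the normal map $(f\times1_F)_b$ has zero obstruction. So there is a compact manifold $Q$ with a homotopy equivalence
\[\psi:(Q,\pa Q)\to(X\times F,Y\times F),\qquad TQ\cong\psi^*(\tau\oplus TF\oplus\xi_b).\]

We now evaluate \eqref{eq:sig} in a second way, using a peripheral sphere. Suppose that two spaces are compactified by the same sphere $S$. Call a map between the compactifications \emph{strict} if it is the identity on $S$ and sends the complement of $S$ to the complement of $S$. A strict homotopy is a homotopy through strict maps.

\begin{lem}\label{lem:novikov}
Let $m\ge2$ and $S=\pa\D^m$. Let $J=(\inte\D^m\times F)\cup S$ be obtained from $\D^m\times F$ by projecting $S\times F$ onto $S$. Let $P$ be an $(m+8)$-manifold without boundary, with a metrizable compactification $P\cup S$. If $h:P\cup S\to J$ and $g:J\to P\cup S$ are strict and are inverse up to strict homotopy, then $\langle\cL(TP),g_*[F]\rangle=1$.
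\end{lem}

The proof is in Section \ref{sec:novikov}. To apply the lemma, let $P$ be the universal cover of the component of $\pa Q$ that corresponds to $S_1$, compactified by $\pa_\infty H_1=S_1$. Lifting $\psi$, a homotopy inverse, and the two homotopies gives a strict homotopy equivalence
\[P\cup S_1\to(\wt Y_1\times F)\cup S_1.\]
By $(*)$ there are strict maps in both directions between $\ov Y_1$ and $\ov D_1\cong\D^{n-1}$. By $(*)$ again, their composites are strictly homotopic to the identity. After crossing these with $F$, we are in the situation of the lemma with $m=n-1$.

The restriction of $g^*TP$ to $F$ is stably $TF\oplus\xi_{k\iota}$, because $\tau$ and $a$ are trivial over a point of $X$. So Lemma \ref{lem:novikov} and \eqref{eq:sig} give $k=0$. By Step 2 there is a compact $n$-manifold $W$ with $(W,\pa W)\simeq(X,Y)$. As $X\simeq BG$ and $Y\ne\emptyset$, Theorem \ref{thm:main} follows. \qed

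\section{Proof of Lemma \ref{lem:novikov}}\label{sec:novikov}

We express $\langle\cL(TP),g_*[F]\rangle$ through the signature of a cup product form, which $g$ and $h$ allow us to compute.

\vskip 10pt

\noindent{\bf Step 1 (Bounding the homotopies).} Let $p:J\to\D^m$ be the projection. A \emph{track} is the image under $p$ of a path of the homotopy $hg\simeq1$, or under $ph$ of a path of the homotopy $gh\simeq1$. The pairs $(x,y)$ lying on a common track form a compact set, and $x=y$ for such a pair if $x\in S$. We can therefore choose radii $0=t_0<t_1<\cdots\to1$ such that, for these pairs and for $j\ge1$,
\[|x|\ge t_j\quad\Longrightarrow\quad|y|>t_{j-1}\ \text{ and }\ \Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac1j.\]
Identify $\inte\D^m$ with $\R^m$ radially, sending radius $t_j$ to radius $j$, and discard $S$. Now $h:P\to\R^m\times F$ is a proper homotopy equivalence, and all tracks have diameter at most $4$. Crossing everything with $\R$ if necessary, we may assume that $m=2r+1$. Orient $P$ so that $h$ has degree one.

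\vskip 10pt

\noindent{\bf Step 2 (A flat bundle).} Let $\Sigma$ be a closed hyperbolic surface of genus two. A lift of its holonomy to $\mathrm{SL}_2(\R)$ defines a flat symplectic plane bundle with Euler number $\pm1$. Let $E$ be the exterior tensor product of $r$ copies of this bundle, over $B=\Sigma^r$. For a closed oriented $(2r+8)$-manifold $V$ with a map $\phi:V\to B$, cup product is a nondegenerate symmetric form on $H^{r+4}(V;\phi^*E)$. Its signature is
\begin{equation}\label{eq:twisted}
\sign(V;E)=\langle\phi^*\omega\cup\cL(TV),[V]\rangle,\qquad\text{for a fixed }\ 0\ne\omega\in H^{2r}(B;\mathbb Q).
\end{equation}
This is the twisted signature theorem \cite{atiyah,meyer}, in which $\omega=\pm\sum_j2^j\mathrm{ch}_j(E_+-E_-)$, where $E_\pm$ are the positive and negative parts of the Hermitian bundle $E\otimes\mathbb C$. On each factor $\Sigma$ these parts are conjugate line bundles of degree $\pm1$, so the class is nonzero and purely of degree two. By multiplicativity, $\omega$ is nonzero and purely of degree $2r$. The formula holds for topological $V$ because both sides are additive bordism invariants, and a positive multiple of $V\to B$ is bordant to a map from a smooth manifold \cite{ks}.

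\vskip 10pt

\noindent{\bf Step 3 (Comparing signatures).} Since $\Sigma\times\R$ is an open subset of $\R^3$, induction embeds $B\times\R$ as an open subset of $\R^m$. Dilate it until it contains the closed $4$-neighborhood of $B\times[-1,1]$. Put $O=h^{-1}(B\times\R\times F)$, and pull $E$ and $\omega$ back to $O$. Making the coordinate $O\to\R$ transverse to $0$ gives a closed hypersurface $V$, lying over $B\times(-1,1)$, which cuts $O$ into two sides $O_\pm$.

By the bound on tracks, $g$ maps $B\times(-1,1)\times F$ into $O$. Let $\gamma:B\times F\to O$ be its restriction to level $0$. The same bound shows that $h\gamma$ is homotopic to the inclusion within $B\times\R\times F$, and that $gh|_V$ is homotopic to the inclusion within $O$. The first homotopy implies that
\[\gamma^*:H^*(O;E)\to H^*(B\times F;E)\]
is onto. As $h$ is proper of degree one, $h_*[V]=[B\times F]$ in $B\times(-1,1)\times F$. So the second homotopy gives $[V]=\gamma_*[B\times F]$ in $O$. Consequently the form $\langle x\cup y,[V]\rangle$ on $H^{r+4}(O;E)$ has signature $\sign(B\times F;E)$.

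By an observation of Novikov \cite{novikov}, this form also has signature $\sign(V;E)$. To see this, let $I$ and $I_\pm$ be the images of $H^{r+4}(O;E)$ and $H^{r+4}(O_\pm;E)$ in $H^{r+4}(V;E)$. The Mayer--Vietoris sequence gives $I=I_+\cap I_-$. By Poincar\'e--Lefschetz duality, $I_\pm^\perp$ is the image of $H^{r+4}_c(O_\pm;E)$, so it lies in $I_\pm$ and is isotropic. Thus $I^\perp=I_+^\perp+I_-^\perp$ is a sum of two isotropic subspaces, and has signature $0$. Therefore $\sign(V;E)=\sign I+\sign I^\perp=\sign I$, as claimed.

We have shown that $\sign(V;E)=\sign(B\times F;E)$. Apply \eqref{eq:twisted} to both sides, using that $TV$ is stably $TP|_V$ and that $[V]=\gamma_*[B\times F]$. Since $\omega$ has top degree on $B$, we obtain
\[\langle\omega,[B]\rangle\,\langle\cL(TP),g_*[F]\rangle=\langle\omega,[B]\rangle\,\sign F.\]
As $\langle\omega,[B]\rangle\ne0$ and $\sign F=1$, the lemma is proved. \qed

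\section{Remarks on sphere boundaries}\label{sec:sphere}

The same proof applies when no balls are removed, so that $\pa_\infty G=\pa\D$ and $Y=\emptyset$. In Step 3 of Section \ref{sec:main}, one takes $P$ to be the universal cover of $Q$ itself, and compares $\ov X$ with $\D$. Surgery on closed manifolds requires only $n\ge5$. Thus a torsion-free hyperbolic group with boundary $S^{n-1}$, $n\ge5$, is the fundamental group of a closed aspherical $n$-manifold. For $n\ge6$ this is the existence statement in \cite[Theorem A]{blw}. The case $n=5$ is announced in \cite{flw}.

\begin{thebibliography}{99}

\bibitem{atiyah} M.~F. Atiyah, \emph{The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem{bl} A.~Bartels and W.~L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups}, Ann. of Math. 175 (2012), 631--689.

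\bibitem{blr} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008), 29--70.

\bibitem{blw} A.~Bartels, W.~L\"uck and S.~Weinberger, \emph{On hyperbolic groups with spheres as boundary}, J. Differential Geom. 86 (2010), 1--16.

\bibitem{bestvina} M.~Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem{bm} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{bfmw} J.~Bryant, S.~Ferry, W.~Mio and S.~Weinberger, \emph{Topology of homology manifolds}, Ann. of Math. 143 (1996), 435--467; erratum, Ann. of Math. 200 (2024), no.~2.

\bibitem{cannon} J.~W. Cannon, \emph{A positional characterization of the $(n-1)$-dimensional Sierpi\'nski curve in $S^n$ $(n\ne4)$}, Fund. Math. 79 (1973), 107--112.

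\bibitem{dh} J.~F. Davis and J.~A. Hillman, \emph{Aspherical manifolds with boundary}, arXiv:2501.12509.

\bibitem{fh} F.~T. Farrell and W.~C. Hsiang, \emph{On Novikov's conjecture for non-positively curved manifolds, I}, Ann. of Math. 113 (1981), 199--209.

\bibitem{flw} S.~Ferry, W.~L\"uck and S.~Weinberger, \emph{On the stable Cannon Conjecture}, arXiv:1804.00738.

\bibitem{gromov} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in Functional Analysis on the Eve of the 21st Century, II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{kk} M.~Kapovich and B.~Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 647--669.

\bibitem{ks} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

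\bibitem{lt} J.-F. Lafont and B.~Tshishiku, \emph{Hyperbolic groups with boundary an $n$-dimensional Sierpinski space}, arXiv:1505.03817.

\bibitem{meyer} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften 53, 1972.

\bibitem{novikov} S.~P. Novikov, \emph{Rational Pontrjagin classes. Homeomorphism and homotopy type of closed manifolds. I}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 1373--1388.

\bibitem{ats} A.~Ranicki, \emph{The algebraic theory of surgery II. Applications to topology}, Proc. London Math. Soc. 40 (1980), 193--283.

\bibitem{ranicki} A.~Ranicki, \emph{Algebraic $L$-theory and Topological Manifolds}, Cambridge Tracts in Math. 102, Cambridge Univ. Press, 1992.

\bibitem{ranicki-nov} A.~Ranicki, \emph{On the Novikov conjecture}, in Novikov Conjectures, Index Theorems and Rigidity, Vol.~1, London Math. Soc. Lecture Note Ser. 226, Cambridge Univ. Press, 1995.

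\bibitem{wall} C.~T.~C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
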